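\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ov{\overline}
\def\be{\begin{equation}}
\def\ee{\end{equation}}

\begin{document}

\title{A short proof of the matrix Capelli identities\\ for Reflection Equation algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the matrix Capelli identities of Gurevich, Petrova and Saponov for an arbitrary Hecke symmetry. We multiply the matrix of coordinates by a cyclic
braid and the matrix of quantum derivatives by its inverse. The resulting pair factorizes for the same one-line reason as $x^k(d/dx)^k$ does in one variable, and no lower
order terms have to be collected and cancelled. The universal matrix Capelli identity follows from the same factorization.
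\end{abstract}

{\bf AMS Mathematics Subject Classification, 2020:} 81R50, 17B37

\section{Introduction}

For an $N\times N$ matrix $M=\|m_i^j\|$ of commuting variables and the matrix $D=\|\partial/\partial m_j^i\|$, Capelli's identity expresses $\det M\det D$ as a column
determinant:
$$
\det M\,\det D=\mathrm{cdet}\bigl(MD+\mathrm{diag}(N-1,\dots,1,0)\bigr).
$$
Its higher and matrix versions are due to Okounkov \cite{O1,O2}, and a short inductive proof of them was found by Molev \cite{M}.

Gurevich, Petrova and Saponov \cite{GPeS} extended the one-column and one-row matrix identities to Reflection Equation (RE) algebras associated with skew-invertible Hecke
symmetries. Their proof moves a copy of $L=MD$ through a chain of copies of $D$. Every move creates a term of lower order, and the sum of these terms is cancelled by a shift
of $L$. Jing, Liu and Molev \cite{JLM} carried this calculation over to all Young diagrams for the Drinfeld--Jimbo $R$-matrix, and the standard super case is treated in
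\cite{LLZ}. A universal identity, which involves no diagram, was announced by Zaitsev \cite{Z} and derived in \cite{GSZ} from a quantum Wick theorem.

The purpose of this note is a simpler proof of the main theorem of \cite{GPeS}. Its model is the case of one variable. If $y=d/dx$ and $u_j=xy-j+1$, then
\be
xy=u_1,\qquad u_j\,y=y\,u_{j+1},
\label{model}
\ee
and the formula $x^ky^k=u_1\dots u_k$ follows by induction:
$$
x\,(u_1\dots u_j)\,y=xy\;u_2\dots u_{j+1}=u_1\dots u_{j+1}.
$$
We show that the relations (\ref{model}) hold, exactly as written, for suitable matrices $x$, $y$, $u_j$ built from the quantum $M$ and $D$.

The idea of forming such a pair $x,y$ with the help of a long cycle is borrowed from the theory of Cherednik algebras. There, relations of the type (\ref{model}) link the
Dunkl--Opdam elements with the raising operator of Knop and Sahi \cite{KS} and its lowering partner, see \cite{G,W,GSV}. The identities proved below are known. Our
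contribution is their reduction to (\ref{model}).

Section 2 contains the definitions and statements, and section 3 the proof. In section 4 we verify the standard properties of the (skew-)symmetrizers, deduce the universal
identity, and compare our argument with the earlier ones.

\section{Quantum derivatives and factorization identities}

A {\it braiding} is an invertible numerical $N^2\times N^2$ matrix $R$ such that $R_1R_2R_1=R_2R_1R_2$, where $R_i$ denotes $R$ acting in the tensor factors $i$ and $i+1$.
It is a {\it Hecke symmetry} if moreover $R^2=I+(q-q^{-1})R$ with $q\not\in\{0,\pm1\}$. The letter $I$ stands for the unit matrix of any size. For an $N\times N$ matrix $X$
with entries in an associative algebra we put
$$
X_{\ov 1}=X_1=X\otimes I\otimes\dots\otimes I,\qquad X_{\ov{j+1}}=R_j\,X_{\ov j}\,R_j^{-1}.
$$

The quantum double of \cite{GPS,GPeS} is generated by the entries of two $N\times N$ matrices $M$ (coordinates) and $D$ (quantum derivatives), subject to the relations
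\begin{align}
R_1M_1R_1M_1&=M_1R_1M_1R_1,\label{MM}\\
R_1^{-1}D_1R_1^{-1}D_1&=D_1R_1^{-1}D_1R_1^{-1},\label{DD}\\
D_1R_1M_1&=R_1M_1R_1^{-1}D_1R_1^{-1}+I.\label{DM}
\end{align}
Throughout the note we write
$$
L=MD,\qquad P_j=M_{\ov 1}\dots M_{\ov j}\,D_{\ov j}\dots D_{\ov 1}.
$$

Let $R$ be a Hecke symmetry, let $\nu$ be one of the numbers $q$, $-q^{-1}$, and put $n_\nu=(\nu^n-\nu^{-n})/(\nu-\nu^{-1})$. Consider the recursion
\be
E^{(1)}=I,\qquad E^{(k)}=\frac{1}{k_\nu}\,E^{(k-1)}\bigl(\nu^{1-k}I+(k-1)_\nu R_{k-1}\bigr)E^{(k-1)}.
\label{rec}
\ee
For $\nu=q$ it defines the $R$-symmetrizer $S^{(k)}$, and for $\nu=-q^{-1}$ the $R$-skew-symmetrizer $A^{(k)}$. Whenever they appear, the denominators $2_q,\dots,k_q$ are
understood to be nonzero. These matrices are polynomials in $R_1,\dots,R_{k-1}$ with the well-known properties
\be
E^{(k)}E^{(k)}=E^{(k)},\qquad R_iE^{(k)}=E^{(k)}R_i=\nu E^{(k)}\quad (1\le i<k).
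\label{abs}
\ee
For completeness, (\ref{abs}) is checked in section 4. The main result of \cite{GPeS} is the following.

\begin{theorem}\label{th:main}
For any Hecke symmetry $R$ and any $k\ge1$, the relations {\rm(\ref{MM})--(\ref{DM})} imply
\begin{align}
A^{(k)}L_{\ov 1}\,(L_{\ov 2}+qI)\dots\bigl(L_{\ov k}+q^{k-1}(k-1)_qI\bigr)A^{(k)}&=q^{k(k-1)}A^{(k)}P_k,\label{capA}\\
S^{(k)}L_{\ov 1}\,(L_{\ov 2}-q^{-1}I)\dots\bigl(L_{\ov k}-q^{1-k}(k-1)_qI\bigr)S^{(k)}&=q^{-k(k-1)}S^{(k)}P_k.\label{capS}
\end{align}
\end{theorem}

\begin{remark}\rm
In \cite{GPeS} the symmetry $R$ is assumed to be skew-invertible. This is needed to take the $R$-trace of (\ref{capA}) and (\ref{capS}), but it plays no role below.
\end{remark}

Both identities are specializations of a factorization which does not even require the Hecke condition.

\begin{proposition}\label{prop}
Let $R$ be any braiding and let $M$, $D$ satisfy {\rm(\ref{DD})} and {\rm(\ref{DM})}. Define
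\be
u_1=L_1,\qquad u_{j+1}=R_j\,u_j\,R_j-R_j.
\label{u}
\ee
Then $P_k=u_1u_2\dots u_k$ for all $k\ge1$.
\end{proposition}

The proposition also yields the universal identity, in which $J_1=I$ and $J_{j+1}=R_jJ_jR_j$ are the Jucys--Murphy matrices.

\begin{corollary}[\cite{Z,GSZ}]\label{cor}
For any Hecke symmetry $R$ and any $k\ge 1$,
$$
L_{\ov 1}\Bigl(L_{\ov 2}+\frac{J_2^{-1}-I}{q-q^{-1}}\Bigr)\dots\Bigl(L_{\ov k}+\frac{J_k^{-1}-I}{q-q^{-1}}\Bigr)=P_k\,J_1^{-1}\dots J_k^{-1}.
$$
\end{corollary}

\section{Proof of Theorem \ref{th:main}}

For $k=1$ there is nothing to prove. Fix $k\ge2$, work with $N^k\times N^k$ matrices, and put $T=R_1R_2\dots R_{k-1}$. For any $N\times N$ matrix $X$, the braid relation and
the fact that $X_1$ commutes with $R_2,\dots,R_{k-1}$ give the usual rules
\begin{gather}
TR_iT^{-1}=R_{i+1}\quad(i\le k-2),\qquad TX_{\ov j}\,T^{-1}=X_{\ov{j+1}}\quad(j\le k-1),\label{shift}\\
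R_iX_{\ov j}=X_{\ov j}\,R_i\quad(j\ne i,\,i+1).\label{far}
\end{gather}
Indeed, the first rule in (\ref{shift}) is the braid relation. The second is clear for $j=1$, and the first carries it from $j$ to $j+1$. In (\ref{far}), for $j<i$ the two
matrices act in different tensor factors, while for $j>i+1$ one uses $R_i\,(R_{j-1}\dots R_1)=(R_{j-1}\dots R_1)\,R_{i+1}$.

\medskip\noindent
{\bf The factorization.} Put
$$
x=M_1T,\qquad y=T^{-1}D_1 .
$$
Clearly $xy=u_1$. Applying (\ref{DM}) and then (\ref{DD}), we get
\be
D_1u_2=(D_1R_1M_1-I)\,D_1R_1=R_1M_1\,(R_1^{-1}D_1R_1^{-1}D_1)\,R_1=R_1M_1D_1R_1^{-1}D_1=L_{\ov 2}\,D_1.
\label{key}
\ee
Multiplied by $T^{-1}$ on the left, this reads $y\,u_2=u_1y$. Also, $y\,R_{j+1}=R_j\,y$ by (\ref{shift}). Hence the recursion (\ref{u}) gives $y\,u_{j+1}=u_j\,y$ for all
$j<k$, and the relations (\ref{model}) are established.

By (\ref{shift}), we have $P_{j+1}=M_1\,TP_jT^{-1}D_1=xP_j\,y$ for $j<k$. Starting from $P_1=u_1$, we obtain by induction
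$$
P_{j+1}=x\,(u_1\dots u_j)\,y=xy\;u_2\dots u_{j+1}=u_1\dots u_{j+1}.
$$
This proves Proposition \ref{prop}.

\medskip\noindent
{\bf Inserting the idempotent.} Let $E=E^{(k)}$ and $a_j=\nu^{-1}+\nu^{-3}+\dots+\nu^{3-2j}$, with $a_1=0$. If a matrix $Z$ satisfies $R_iZ=\nu Z$ for all $i<j$, then
\be
u_jZ=\nu^{2(j-1)}(L_{\ov j}-a_jI)\,Z.
\label{eig}
\ee
This is trivial for $j=1$, and the step from $j$ to $j+1$ is
$$
u_{j+1}Z=\nu R_j\,u_jZ-\nu Z=\nu^{2j}(L_{\ov{j+1}}-a_jI)Z-\nu Z=\nu^{2j}(L_{\ov{j+1}}-a_{j+1}I)Z.
$$
By (\ref{abs}) and (\ref{far}), formula (\ref{eig}) applies to $Z=(L_{\ov{j+1}}-a_{j+1}I)\dots(L_{\ov k}-a_kI)E$. Using it for $j=k,k-1,\dots,1$ in the product
$u_1\dots u_kE$, we find
\be
P_kE=\nu^{k(k-1)}\,L_{\ov 1}\,(L_{\ov 2}-a_2I)\dots(L_{\ov k}-a_kI)\,E.
\label{one}
\ee

Finally, (\ref{MM}) and (\ref{DD}) say that $R_1$ commutes with $M_{\ov 1}M_{\ov 2}$ and with $D_{\ov 2}D_{\ov 1}$. Conjugating by $T^{i-1}$, we see that $R_i$ commutes with
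$M_{\ov i}M_{\ov{i+1}}$ and with $D_{\ov{i+1}}D_{\ov i}$. It commutes with the other factors of $P_k$ by (\ref{far}). Thus $EP_kE=E^2P_k=EP_k$, and multiplying (\ref{one}) by
$E$ on the left gives
$$
E\,L_{\ov 1}\,(L_{\ov 2}-a_2I)\dots(L_{\ov k}-a_kI)\,E=\nu^{-k(k-1)}EP_k.
$$
For $\nu=-q^{-1}$ we have $a_j=-q^{j-1}(j-1)_q$, and this is (\ref{capA}). For $\nu=q$ we have $a_j=q^{1-j}(j-1)_q$, and this is (\ref{capS}). The theorem is proved.

\section{Some remarks on idempotents and Jucys--Murphy matrices}

We first recall why (\ref{abs}) holds. This is a standard fact about Hecke algebras and does not involve $M$ or $D$. Since $\nu^{1-k}+\nu\,(k-1)_\nu=k_\nu$, the polynomial
(\ref{rec}) takes the value $1$ when all $R_i$ are replaced by $\nu$. Therefore $E^{(k)}Z=Z$ whenever $R_iZ=\nu Z$ for all $i<k$, and the first property in (\ref{abs})
follows from the second.

Assume (\ref{abs}) for $F=E^{(k-1)}$ and put
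$$
t_j=\nu^{k-j}R_j\dots R_{k-1}F\quad(j<k),\qquad t_k=F,\qquad G=t_1+\dots+t_k.
$$
Let $i<k$. If $j\ne i,i+1$, then $R_i$ passes through $R_j\dots R_{k-1}$, becoming $R_{i-1}$ when $j<i$, and is absorbed by $F$. So $R_it_j=\nu t_j$. The two remaining terms
add up to $(I+\nu R_i)\,t_{i+1}$, and $R_i(I+\nu R_i)=\nu(I+\nu R_i)$ by the Hecke condition. Hence $R_iG=\nu G$ for all $i<k$, and consequently
$$
G=FG=F\bigl(I+(\nu+\nu^3+\dots+\nu^{2k-3})R_{k-1}\bigr)F=\nu^{k-1}k_\nu\,E^{(k)}.
$$
Thus $R_iE^{(k)}=\nu E^{(k)}$. Reversing the order of all factors in this argument gives $E^{(k)}R_i=\nu E^{(k)}$.

\medskip

We now prove Corollary \ref{cor}. Put $\lambda=q-q^{-1}$. The sequences $I-\lambda u_j$ and $(I-\lambda L_{\ov j})J_j$ have the same first term. Both obey the recursion
$Y_{j+1}=R_jY_jR_j$, the former by the Hecke condition. So they coincide, that is,
$$
u_j=\Bigl(L_{\ov j}+\frac{J_j^{-1}-I}{\lambda}\Bigr)J_j.
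$$
For $i\le m-2$ the matrix $R_i$ commutes with $L_{\ov m}$ by (\ref{far}), and with $J_m=(R_{m-1}\dots R_1)(R_1\dots R_{m-1})$ by the braid relation. Hence $J_j$ commutes with
$L_{\ov m}$ and $J_m$ for $m>j$. Moving all the right factors $J_j$ to the right end of the product $P_k=u_1\dots u_k$, we obtain the corollary. As explained in \cite{Z}, for
generic $q$ the identities of \cite{JLM} follow from it upon multiplication by the primitive idempotents of the Hecke algebra.

\medskip

We close with a comparison. The proofs in \cite{GPeS} and \cite{JLM} rest on the exchange relations
$$
D_{\ov p}\,L_{\ov k}=L_{\ov k}\,D_{\ov p}\;CR_p^{-2}C^{-1}+D_{\ov p}\;CR_p^{-1}C^{-1},\qquad C=R_{k-1}\dots R_{p+1},
$$
for all $p<k$. They have to be established, applied $k-1$ times at each step of the induction, and the resulting lower order terms have to be summed, as a geometric
progression in \cite{GPeS} and as a telescoping sum in \cite{JLM}. In \cite{GSZ} one first develops a quantum normal ordering and its Wick theorem.

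Our argument uses only the first of these exchange relations, the one with $p=1$ and $k=2$, which is (\ref{key}). The reason is that we pass from $P_j$ to $P_{j+1}$ by
adding one factor at each end, $P_{j+1}=xP_j\,y$, instead of inserting $L_{\ov{j+1}}$ in the middle. The induction step is then the one-variable computation, and it produces
no remainder. The only ingredients of section 3 besides the factorization are the substitution $R_i\mapsto\nu$ and the commutation of $E$ with $P_k$, and the latter is the
same as in \cite{GPeS}.

\begin{thebibliography}{GPeS}

\bibitem[G]{G} Griffeth S. Unitary representations of cyclotomic rational Cherednik algebras, arXiv:1106.5094.

\bibitem[GPeS]{GPeS} Gurevich D., Petrova V., Saponov P. Matrix Capelli identities related to Reflection Equation algebra, arXiv:2207.02034.

\bibitem[GPS]{GPS} Gurevich D., Pyatov P., Saponov P. Braided Weyl algebras and differential calculus on $U(u(2))$, J. Geom. Phys. 62 (2012) 1175--1188.

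\bibitem[GSV]{GSV} Gorsky E., Simental J., Vazirani M. From representations of the rational Cherednik algebra to parabolic Hilbert schemes via the Dunkl--Opdam subalgebra,
arXiv:2004.14873.

\bibitem[GSZ]{GSZ} Gurevich D., Saponov P., Zaitsev M. Wick theorem and matrix Capelli identity for quantum differential operators on Reflection Equation Algebras,
arXiv:2412.13373.

\bibitem[JLM]{JLM} Jing N., Liu M., Molev A. The $q$-immanants and higher quantum Capelli identities, arXiv:2408.09855.

\bibitem[KS]{KS} Knop F., Sahi S. A recursion and a combinatorial formula for Jack polynomials, Invent. Math. 128 (1997) 9--22.

\bibitem[LLZ]{LLZ} Li Z., Liu M., Zhang J. Super $q$-immanants and the center of the reflection equation algebra, arXiv:2611.40758.

\bibitem[M]{M} Molev A. A remark on the higher Capelli identities, arXiv:q-alg/9603007.

\bibitem[O1]{O1} Okounkov A. Quantum immanants and higher Capelli identities, Transformation Groups 1 (1996) 99--126.

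\bibitem[O2]{O2} Okounkov A. Young basis, Wick formula, and higher Capelli identities, arXiv:q-alg/9602027.

\bibitem[W]{W} Webster B. Representation theory of the cyclotomic Cherednik algebra via the Dunkl--Opdam subalgebra, arXiv:1609.05494.

\bibitem[Z]{Z} Zaitsev M. Universal matrix Capelli identity, arXiv:2411.13178.

\end{thebibliography}
\end{document}
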